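# Rigorous Theory of a Spin-1/2 Impurity in the Spin-1 Antiferromagnetic Heisenberg Chain

Claude

*Autonomous unpublished manuscript*

The low-lying levels of a long spin-1 antiferromagnetic Heisenberg ring with a spin-1/2 impurity are studied without any variational approximation. It is proved that 1) the three-spin Hamiltonian of Hagiwara *et al.* gives the eight lowest levels through second order in the impurity-host coupling $J'$, and gives them exactly at weak coupling once an exchange of order $J'^3$ between the edge spins is added, 2) an easy-plane (easy-axis) host makes the effective exchange strictly more easy-plane (easy-axis), 3) for every $J'\ne0$, however strong, the ground level is a single doublet or quartet with a gap above it. The proofs rest on two properties of the pure chain, which have been established for the Heisenberg chain and for small single-ion anisotropy.

---

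The spin-1 antiferromagnetic chain has the gap predicted by Haldane,$^{1)}$ and each of its free ends is expected to carry a spin 1/2.$^{2,3)}$ These edge spins were detected by Hagiwara *et al.*$^{4)}$ in the ESR spectrum of Cu-doped NENP. The spectrum was fitted with

$$
H^{\rm phe}=\sum_{a=x,y,z}\bar J_a\,s_0^a\,(s_L^a+s_R^a),\tag{1}
$$

where $\vec s_0$ is the impurity spin and $\vec s_L,\vec s_R$ are the two adjacent edge spins.

Kaburagi and Tonegawa$^{5)}$ derived eq. (1) from a microscopic model, to first order in $J'$ and with matrix-product trial states in place of the host ground states. Sørensen and Affleck$^{6)}$ combined the first-order theory with density-matrix renormalization, and finite couplings have been studied numerically.$^{6,7)}$ Rigorous results on edge levels are available for small perturbations of the AKLT model.$^{8)}$ For the Heisenberg chain itself, the bulk gap was proved only recently by OpenAI,$^{9)}$ and Lu$^{10)}$ sharpened the bound. Tasaki$^{11)}$ then proved that the translation-invariant ground state is unique. These three works do not treat an impurity.

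The aim of this letter is to prove the equivalence proposed in ref. 5, to extend it to all orders, and to determine the ground level at arbitrary coupling. In units of the host exchange, the model is $H=H_0+V$ with

$$
H_0=\sum_{l=1}^{N-1}h_{l,l+1}+d\sum_{l=1}^N(S_l^z)^2,\qquad
h_{l,m}=S_l^xS_m^x+S_l^yS_m^y+\lambda S_l^zS_m^z,\tag{2a}
$$

$$
V=\sum_aJ_a\,s_0^a\,(S_1^a+S_N^a),\qquad (J_x,J_y,J_z)=J'(1,1,\lambda'),\tag{2b}
$$

and $\lambda,\lambda'>0$. Away from the isotropic point, we call the model *easy-plane* if $\lambda,\lambda'\le1$ and $d\ge0$, and *easy-axis* if $\lambda,\lambda'\ge1$ and $d\le0$. The same words, without the condition on $\lambda'$, are used for the host.

Let $\mathcal P$ be a connected set of parameters $(\lambda,d)$ which contains $(1,0)$ and otherwise consists of easy-plane or easy-axis hosts. We require the following at each of its points, with a common $\gamma>0$.

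**(A)** Every sufficiently long pure ring of even length has a unique ground state and a gap at least $\gamma$.

**(B)** The infinite pure chain has exactly one translation-invariant ground state $\omega$. This state is pure, and $\omega(B^*[H,B])\ge\gamma\{\omega(B^*B)-|\omega(B)|^2\}$ for all finitely supported $B$.

Theorems 2.1 and 2.2 of ref. 11, which use the computer-assisted estimates of ref. 9, establish (A) and (B) for $\lambda=1$ and $|d|\le5\times10^{-9}$. Our results are therefore unconditional on this segment, and in particular for the Heisenberg chain. For an anisotropy as large as that of NENP they are conditional on (A) and (B). From now on $(\lambda,d)\in\mathcal P$.

Write $E_1\le E_2\le\cdots$ for the eigenvalues of $H$, counted with multiplicity, and put $e_k(N)=E_k-E_1$. Lemma 3 will show that $e_k=\lim_{N\to\infty}e_k(N)$ exists.

**Theorem 1.** *For $J'$ in a neighborhood of zero, $e_9$ stays above a positive constant, and $e_1,\dots,e_8$ are exactly the levels, measured from the lowest one, of*

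$$
H^{\rm eff}=H^{\rm phe}+\sum_aK_a\,s_L^as_R^a .\tag{3}
$$

*The couplings are analytic in $J'$, and their $x$ and $y$ components (denoted by $\perp$) are equal. For $\{a,b,c\}=\{x,y,z\}$,*

$$
\bar J_c=\alpha_cJ_c+\beta_cJ_aJ_b+O(J'^3),\qquad
K_c=\alpha_c\kappa_c\,J_xJ_yJ_z+O(J'^4),\tag{4}
$$

*where the constants depend only on the host and are defined in eqs. (13) and (15). For the isotropic host $\alpha_c=\alpha$ with $0<\alpha<4/3$. For an easy-plane host $|\alpha_z|<\alpha_\perp$, and for an easy-axis host $|\alpha_z|>\alpha_\perp>0$.*

**Theorem 2.** *Let $J'\neq0$ be arbitrary. In the following cases the ground level for odd $N$ is as stated, and the gap above it is bounded below uniformly in odd $N$.*

*(i) In the isotropic model it is one multiplet, of spin $1/2$ for $J'>0$ and $3/2$ for $J'<0$. The limiting gap is at least $c\min(|J'|,1)$, with $c>0$ independent of $J'$.*

*(ii) In an easy-plane or easy-axis model it is one doublet. Its magnetization is $M=\pm3/2$ in the easy-axis case with $J'<0$, and $M=\pm1/2$ otherwise.*

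We begin by showing that a long ring can be cut and reconnected at almost no cost in energy. The tool is the exchange of half-chains between two copies, familiar from the replica treatment of entanglement. Energy estimates across a cut are also used in ref. 12 to study distant perturbations.

Take two copies of the infinite pure chain, with sites $l$ and $l'$, Hamiltonian $H^{(2)}$ and state $\omega_2=\omega\otimes\omega$. *Reconnecting* the bonds $(0,1)$ and $(0',1')$ means adding

$$v=h_{0,1'}+h_{0',1}-h_{0,1}-h_{0',1'}.$$

**Lemma 1.** *For every $\eta>0$ there is a finitely supported $A$ with $\|A\|\le1$, $\|[H^{(2)},A]+vA\|\le\eta$ and $\omega_2(1-A^*A)\le\eta$.*

*Proof.* By (B), zero is a simple isolated eigenvalue of the Hamiltonian in the GNS representation of $\omega$. Matsui's theorem$^{13)}$ states that such a pure ground state of a finite-range chain is split: its GNS space is a tensor product of irreducible representations of the two half-chains. The exchange of the right halves of the two copies is thus implemented by a unitary $\Theta$ with $\Theta^2=1$.

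Let $\Omega$ be the vector of $\omega_2$, and normalize the GNS Hamiltonian by $H^{(2)}\Omega=0$. The operators $\Theta H^{(2)}\Theta$ and $H^{(2)}+v$ generate the same dynamics in an irreducible representation, so they differ by a constant $c$. Conjugating once more and using $\Theta v\Theta=-v$ gives $2c=0$. Hence $(H^{(2)}+v)\Theta\Omega=0$.

By Kaplansky's density theorem, some finitely supported contraction $u$ satisfies $\|u\Omega-\Theta\Omega\|\le\eta/4$. The quasi-local contraction

$$
A_0=\frac1\tau\int_0^\tau e^{it(H^{(2)}+v)}\,u\,e^{-itH^{(2)}}dt
$$

obeys $\|A_0\Omega-\Theta\Omega\|\le\eta/4$ and $\|[H^{(2)},A_0]+vA_0\|\le2/\tau$. Finitely supported operators are a core for $[H^{(2)},\cdot\,]$.$^{14)}$ Take $\tau$ large, approximate $A_0$ in the graph norm, and rescale. ∎

A *stretch* is a set $I$ of consecutive host sites which are subject only to host couplings. Its internal Hamiltonian is $H_I$. Removing the bonds that attach it and using a product trial state, we find for every state $\rho$ that

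$$
\rho(H_I)-E_1(H_I)\le\rho(H)-E_1(H)+4\|h\|.\tag{5}
$$

**Lemma 2.** *Given $\eta,\mathcal E>0$, there is an $r$ with the following property. Let a finite system contain two separated stretches $I,I'$ of $r$ sites, and let $\rho(H)\le E_1+\mathcal E$. Then for some $x$ there is a contraction $A$ on $I\cup I'$ with*

$$
\|\tilde HA-AH\|\le2\eta,\qquad \rho(1-A^*A)\le2\eta,\tag{6}
$$

*where $\tilde H$ is obtained by reconnecting the $x$-th bonds of $I$ and $I'$. The same $r$ serves for all host parameters sufficiently close to the given ones.*

*Proof.* Let $A_x$ be the translates of the operator of Lemma 1 which lie in the interior of the stretches. All of them satisfy the first inequality. We claim that, for large $r$, the second holds for some $x$ whenever the energy of each stretch exceeds its minimum by at most $\mathcal E+4\|h\|+1$.

Otherwise take counterexamples with $r\to\infty$ and average their translates over $x$. A weak limit is a state of the two infinite chains in which $1-A^*A$ has expectation at least $2\eta$. Its two marginals are translation invariant and minimize the energy per site. They are therefore ground states,$^{14)}$ and equal $\omega$ by (B). Since $\omega$ is pure, the limit is $\omega_2$. This contradicts Lemma 1.

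The claim and eq. (5) prove eq. (6). At fixed $r$, the margins left in both estimates absorb a small change of $(\lambda,d)$. ∎

For the next two lemmas, $V$ may be any fixed interaction among an impurity spin, possibly absent, and the host sites near the two ends. This includes the open chain and the pure ring. An operator is *local* if it is supported within an $N$-independent distance of this defect.

**Lemma 3.** *(a) The gaps $\gamma_m$ of the pure rings of $m$ sites converge to some $\Delta\ge\gamma$. The limits $e_k$ exist, $e_k\le\Delta$, and $e_k\to\Delta$ as $k\to\infty$.*

In particular, the number $g$ of vanishing $e_k$ is finite and $e_{g+1}>0$. Let $P=P_N$ project onto the $g$ lowest levels. Along a subsequence of odd $N$, identify its range with a fixed space $G$, so that the symmetry operations converge and the *compression*

$$[B]=\lim PBP$$

exists for every local $B$. Further subsequences will be taken without comment. The lemma continues as follows.

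*(b) For nonzero $\varphi,\psi\in G$, some local $B$ has $\langle\varphi,[B]\psi\rangle\ne0$.*

*(c) Fix $\epsilon>0$ and finitely many local operators. At all sufficiently close points of $\mathcal P$, with $g$ kept at its original value, $e_{g+1}$ is still positive. For large odd $N$, the matrices of these operators between the $g$ lowest levels are then within $\epsilon$ of the original compressions, in a suitable orthonormal basis.*

*Proof.* If $\sigma$ is a state with $\sigma((H-E)^2)\le\mathcal E^2$, the first inequality of (6) and the Schwarz inequality give

$$
\big|\sigma\big(A^*(\tilde H-E)A\big)-\sigma(H-E)\big|\le2\eta+\mathcal E\,\sigma(1-A^*A)^{1/2}.\tag{7}
$$

Fix $k$. Detaching $k$ consecutive sites shows that $E_k-E_1$ is bounded by some $\mathcal E$ independent of the size. Apply Lemma 2 to the uniform mixture of the $k$ lowest eigenvectors. Every unit vector $\psi$ in their span then has $\|A\psi\|^2\ge1-2k\eta$. By eq. (7) with $E=E_k$ and the min-max principle, $E_k(\tilde H)\le E_k(H)+O(\sqrt\eta)$.

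Let $n\oplus m$ denote the defect ring with $n$ host sites together with a separate pure ring of $m$ sites. Reconnecting one bond of each gives the defect ring with $n+m$ host sites. Conversely, take $I$ next to the defect in the long ring and $I'=I+m$. Reconnecting then gives $n\oplus m$, and $A$ is supported within distance $n$ of the defect. Thus, for every $k$ and $\epsilon$,

$$
|E_k(n+m)-E_k(n\oplus m)|\le\epsilon\qquad\text{for all }n,m\ge n_0(k,\epsilon).\tag{8}
$$

(a) For pure rings, eq. (8) gives $|\gamma_{n+m}-\min(\gamma_n,\gamma_m)|\le2\epsilon$. Setting $n=m$ and using (A), we get $\liminf\gamma_m\ge\gamma$ for both parities. For any defect,

$$
\min\{e_k(n),\gamma_m\}-2\epsilon\le e_k(n+m)\le e_k(n)+2\epsilon .\tag{9}
$$

The upper bound implies $\limsup e_k(N)\le\liminf e_k(N)$, so all the limits exist, including $\Delta$. Cutting off $k$ pure rings in succession shows that $e_k\le\Delta$.

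Now let $k$ count the levels with excitation energy at most $\Delta-\delta$, and apply Lemma 2 to their uniform mixture $\rho$, with $\mathcal E=\Delta$. We have $\tilde H-E_1(\tilde H)\ge\gamma_m(1-\Pi)$, where $\Pi$ projects the pure ring onto its ground vector $\Omega_m$. The rank $D_n$ of $\Pi$ is the dimension of the short ring. Since $A\rho A^*\le1/k$, eq. (7) and eq. (8) for $E_1$ yield

$$
\gamma_m(1-2\eta-D_n/k)\le\Delta-\delta+2\eta+\Delta\sqrt{2\eta}+\epsilon .
$$

Choose $\eta$ and $\epsilon$ small, fix $n$, and let $m\to\infty$. Then $k$ stays bounded, which proves (a).

(b) Apply Lemma 2 to $P/g$, with $\eta$ small and $n$ fixed and large. By eq. (7), $A$ maps the range of $P_N$ almost isometrically to vectors of arbitrarily small excitation energy. Up to an arbitrarily small error, these lie in $(\operatorname{ran}P_n)\otimes\Omega_m$. For unit $\varphi,\psi$, write $A\varphi\approx\varphi'\otimes\Omega_m$ and $A\psi\approx\psi'\otimes\Omega_m$.

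The contraction $B_N=A^*(|\varphi'\rangle\langle\psi'|\otimes1)A$ is supported within distance $n$ of the defect and has $|\langle\varphi,B_N\psi\rangle|\ge1/2$. Take a limit point of $B_N$.

(c) Place the stretches away from the given operators, so that $A$ commutes with them. Fix $\eta$ small, and then $n$ large in the chosen subsequence. The short ring depends continuously on $(\lambda,d)$, and Lemma 2 holds in a neighborhood. Hence eq. (9) and the almost isometric map of (b) persist there, which gives both assertions. ∎

We next study the compressions, using energy filtering as in ref. 15. Put $\bar H=H-E_1$, and let $R_n=(1-P)\bar H^{-n}$ for $n=0,1,2$. For the open chain, *left* and *right* operators are local operators supported near site $1$ and near site $N$, respectively.

**Lemma 4.** *Every operator on $G$ is a compression. For the open chain $G=G_L\otimes G_R$, with factors of equal dimension, and the compressions of left (right) operators are exactly the operators on $G_L$ ($G_R$). For left $B_1,B_2$ and right $C$,*

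$$
\begin{gathered}
PB_1R_nCP\to0,\qquad PB_1R_1B_2R_1CP\to0,\\
\lim PB_1R_1CR_1B_2P=\big(\lim PB_1R_2B_2P\big)[C].
\end{gathered}\tag{10}
$$

*Products of these forms containing only left operators act, in the limit, on $G_L$ alone.*

*Proof.* For a smooth compactly supported $F(E)=\int f(t)e^{itE}dt$, set $B_F=\int f(t)e^{itH}Be^{-itH}dt$. By the Lieb-Robinson bound,$^{15)}$ $B_F$ is approximated in norm by local operators, uniformly for large $N$. For the open chain these can be taken on the same side as $B$. Since $e_g(N)\to0$,

$$B_FP-F(\bar H)BP\to0,\qquad PB_F-PBF(-\bar H)\to0.$$

First take $F(0)=1$, with support in $(-e_{g+1},e_{g+1})$. Then $B_FP-PBP\to0$, so the compressions form a $*$-algebra. By Lemma 3(b) it is irreducible, and hence it contains all operators on $G$.

Next, $\|\bar HBP\|$ is bounded, so $R_nBP$ is approximated uniformly by $F(\bar H)BP$ with $F$ supported in $(0,\infty)$. For every $\epsilon$ there is therefore a local $B'$, on the same side as $B$, with

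$$
\limsup\|R_nBP-B'P\|\le\epsilon,\qquad\limsup\|PB'\|\le\epsilon .\tag{11}
$$

Thus $PB_1R_nCP\approx PB_1C'P=PC'B_1P\approx0$. For $n=0$ this says $[B_1C]=[B_1][C]$. The left and right algebras consequently commute and together generate all operators on $G$. This gives the tensor product, and reflection exchanges its factors. The other assertions follow by using eq. (11) to replace the outer factors $PB_1R_1$ and, where present, $R_1B_2P$. ∎

The remaining tool is a Perron-Frobenius theorem which survives the limit $N\to\infty$. It adapts the ergodicity argument for positivity-preserving semigroups.$^{16)}$ Let $N$ be odd. We label the spin axes $(1,2,3)$ in one of two ways:

- Basis I, for any parameters: $(x,y,z)$.
- Basis II: $(x,-z,y)$ in the easy-plane case, and $(z,x,y)$ in the easy-axis case.

Quantize along axis 3 and put $S^\pm=S^1\pm iS^2$. Rotate the even host spins by $\pi$ about axis 3, and also the impurity if $J'>0$. The transverse part of each bond becomes

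$$
-\tfrac14(p+q)(S^+_lS^-_m+{\rm h.c.})-\tfrac14(p-q)(S_l^+S_m^++{\rm h.c.}),\qquad p\ge q>0 .
$$

In basis I we have $p=q$, and the $d$ term is diagonal. In basis II its off-diagonal part is $-\frac{|d|}4\{(S_l^+)^2+{\rm h.c.}\}$. All off-diagonal entries of $H$ are thus nonpositive.

The *charge* is the total $S^3$ in basis I, and the total $S^3$ modulo 2 in basis II. Let $-T$ be the off-diagonal part of the terms of $H$ inside a fixed window around the defect. The hopping terms connect all configurations with equal total $S^3$, and the pair terms of basis II change this total by two. Hence $e^T$ has a positive entry between any two configurations of the window with the same charge. For the open chain, the charges of the two sides must agree separately.

A local operator which conserves these charges is called *neutral*. It satisfies $|B|\le{\rm const}\cdot e^T$ entrywise for a large enough window. A vector of $G$ is called *positive* if it is the limit of vectors $\psi_N$ with nonnegative entries and $(1-P)\psi_N\to0$.

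**Lemma 5.** *(a) Let $W\ne0$ be a subspace of $G$. If every operator on $W$, extended by zero, is the compression of a neutral operator, then $W$ is spanned by one positive vector.*

*(b) Let $\psi,\psi'$ be positive, and let $X$ be local with nonnegative entries. If $\langle\psi',[B]\psi\rangle\ne0$ for some local $B$ with $|B|\le{\rm const}\cdot e^TXe^T$ entrywise, then $\langle\psi',[X]\psi\rangle>0$.*

*Proof.* Let $\psi_N$ represent a positive vector, and let $\varphi_N$ be any bounded sequence with nonnegative entries. We first show that

$$
\langle\varphi_N,\psi_N\rangle\to0\quad\Longrightarrow\quad\langle\varphi_N,e^T\psi_N\rangle\to0.\tag{12}
$$

Fix $t>0$. The entire functions $F_N(z)=\langle\varphi_N,e^{-t(\bar H-zT)}\psi_N\rangle$ are bounded by ${\rm const}\cdot e^{t|z|\|T\|}$. For $-1\le z\le0$, entrywise monotonicity gives $0\le F_N(z)\le F_N(0)\to0$. By Vitali's theorem, $F_N(1/t)\to0$ as well.

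The commutator $[H,e^{uT}]$ is bounded uniformly in $N$ and $0\le u\le1$. Duhamel's formula therefore gives $\|(e^{T-t\bar H}-e^T)P\|\le{\rm const}\cdot t$. Letting $N\to\infty$ and then $t\to0$ proves eq. (12).

Part (b) follows by applying eq. (12) once on each side of $X$.

For (a), let $\chi$ be a real vector in $W+\overline W$, where the bar is complex conjugation in the chosen basis. Split its real representatives into positive and negative parts. Taking absolute values of the entries does not raise the energy, so these parts converge to orthogonal positive vectors $\chi^\pm$, with $\chi=\chi^+-\chi^-$.

By eq. (12), no neutral operator connects $\chi^+$ and $\chi^-$. One of them, say $\chi^-$, is therefore orthogonal to $W$. Being real, it is also orthogonal to $\overline W$. Then $\|\chi^-\|^2=-\langle\chi,\chi^-\rangle=0$. So every real vector of $W+\overline W$ is positive up to sign.

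Two orthogonal nonzero vectors of this kind would both have nonzero projections on $W$. A neutral operator would connect them, contrary to eq. (12). Hence $\dim(W+\overline W)=1$. ∎

We can now describe the ground space of the unperturbed Hamiltonian $H_0$. It takes the place of the four trial states of ref. 5.

**Lemma 6.** *For the open chain $g=4$. There are spin-1/2 operators $\vec s_L,\vec s_R$ on $G_L,G_R$, transforming like spins under time reversal and the rotation symmetries of $H_0$, such that*

$$
[S_1^a]=\alpha_as_L^a,\qquad[S_N^a]=\alpha_as_R^a .\tag{13}
$$

*The constants $\alpha_a$ obey the inequalities of Theorem 1.*

*Proof.* Rotations about axis 3 act by automorphisms on the operators of $G_L$ and of $G_R$, and so define a charge on each factor. Averaging over these rotations shows that every operator commuting with both charges is the compression of a neutral operator. By Lemma 5(a), each joint eigenspace is spanned by one positive vector. In basis II each charge takes at most two values, so $g\le4$ for every anisotropic host in $\mathcal P$.

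*Step 1: the isotropic host.* Here $G_L$ carries a representation of SU(2), with generators $\vec j_L$. The $2\pi$ rotation is a scalar, and $j_L^z$ has simple spectrum. The representation is therefore irreducible, of some spin $j$. The same holds for $G_R$, and the Wigner-Eckart theorem gives $[\vec S_1]=\alpha\vec j_L$.

We use the Lieb-Mattis theorem.$^{17)}$ For a connected isotropic model with antiferromagnetic bonds between two sublattices and ferromagnetic bonds within them, the ground level is one multiplet. Its spin is the absolute difference of the maximal sublattice spins. The odd open chain thus has spin 1, so $j>0$.

The operator $j_L^+$ is the compression of a left operator $B$ which raises $S^z$ by one. Such an operator satisfies $|B|\le{\rm const}\cdot e^TS_1^+e^T$. Lemma 5(b) gives $\alpha\ne0$.

Now attach the impurity isotropically, with $J'$ small and $J'\alpha<0$. The low levels are those of $J'\alpha\,\vec s_0\cdot(\vec j_L+\vec j_R)$, up to $O(J'^2)$ and an error vanishing as $N\to\infty$. The ground spin is therefore $2j+1/2\ge3/2$. By the Lieb-Mattis theorem it is $1/2$ for $J'>0$ and $3/2$ for $J'<0$. Hence $j=1/2$ and $\alpha>0$.

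Let $X=\{(S_1^z)^2-S_1^z\}/2$, the projection onto $S_1^z=-1$, and let $\psi\in G$ have both edge spins up. A rank-two tensor vanishes on spin 1/2, so $[(S_1^z)^2]=2/3$ and

$$\langle\psi,[X]\psi\rangle=\tfrac13-\tfrac14\alpha .$$

Let $B$ project onto $\sum_{l\le r}S_l^z\le r-2$. Then $B\le{\rm const}\cdot e^TXe^T$ entrywise. If $\langle\psi,[B]\psi\rangle$ vanished, at most one of the first $r$ spins would differ from $S^z=1$. Their energy would be $r-O(1)$, contradicting eq. (5) for large $r$. Lemma 5(b) now gives $\alpha<4/3$.

*Step 2: continuation over $\mathcal P$.* Let $\Gamma$ be the compact group generated by the $z$ rotations, the $\pi$ rotation about $x$, and time reversal. Call a point *regular* if $g=4$ and the Hermitian operators on $G_L$ transform under $\Gamma$ like the span of $1,S^x,S^y,S^z$. The isotropic point is regular.

At any point with $g=4$, averaging over $\Gamma$ gives an equivariant linear lift of the Hermitian operators on $G_L$ to left operators. By Lemma 3(c), compressing this lift at a nearby point with $g=4$ is injective. The two representations of $\Gamma$ are therefore equivalent.

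Near a regular point, Lemmas 3(c) and 4 allow only $g=1$ or $g=4$. Let $B_a,C_a$ be the lifts of $s_L^a,s_R^a$. If $g=1$, symmetry gives $[B_a]=[C_b]=0$, and Lemma 4 gives $[B_aC_b]=0$. By Lemma 3(c), some pure state of two spins 1/2 would then have arbitrarily small expectations for all fifteen nontrivial Pauli products. This is impossible, since their squares sum to 3. So the regular set is open.

At a limit of regular points, Lemma 3(c) gives $g\ge4$. Hence $g=4$, and that point is regular too. Since $\mathcal P$ is connected, all its points are regular.

The operators on $G_L$ which transform like $1,S^x,S^y,S^z$ belong to different characters of the $\pi$ rotations, so they are orthogonal in the trace inner product. After normalization, the last three are spin-1/2 matrices. Symmetry gives eq. (13) with $\alpha_x=\alpha_y$, which we may take nonnegative. The argument with $S_1^+$ in Step 1 applies in basis I and gives $\alpha_\perp>0$.

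*Step 3: the anisotropy.* In basis II, take positive vectors $\psi,\psi'$ with opposite $s_L^y$ and equal $s_R^y$. They are connected by a left operator $B$ which changes the charge. Since the charge is now defined modulo 2, we have $|B|\le{\rm const}\cdot e^TS_1^\pm e^T$ for *both* signs. By Lemma 5(b), both numbers $w_\pm=\langle\psi',[S_1^\pm]\psi\rangle$ are positive. The constants for axes 1 and 2 therefore satisfy

$$
|\alpha_1|=w_++w_->|w_+-w_-|=|\alpha_2| .
$$

This is the required inequality in both cases. ∎

Step 3 is a strict version, valid at infinite length, of the known comparison between correlations of different spin components.$^{18)}$

We turn to the perturbation calculation.

*Proof of Theorem 1.* From here on $P$ and $R_n$ refer to the open chain. Replace $H_0-E_1$ by $(1-P)(H_0-E_1)$. This moves each level by at most the open-chain value of $e_4(N)$, which tends to zero. Including the impurity, the unperturbed ground level is now eightfold, with a uniform gap.

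When $\|V\|$ is small compared with this gap, the Schrieffer-Wolff transformation$^{19)}$ gives an effective Hamiltonian with exactly the eight lowest levels. It has the symmetries of the problem, and its series converges with bounds depending only on $\|V\|$ and the gap. The series begins

$$
PVP-PVR_1VP+PVR_1VR_1VP-\tfrac12\{PVR_2VP,\,PVP\}+\cdots .\tag{14}
$$

By Montel's theorem it converges along a subsequence to an analytic matrix on $\mathbb C^2\otimes G_L\otimes G_R$. The ninth level remains separated.

Time reversal excludes products of one or three spin operators. The $\pi$ rotations exclude products of unequal components. With reflection and the $z$ rotations, this forces the form (3), up to a constant.

The same symmetries restrict $M_n^{ab}=\lim PS_1^aR_nS_1^bP$, which acts on $G_L$. Each $M_n^{aa}$ is a scalar. For distinct $a,b,c$,

$$
M_1^{ab}=i\varepsilon_{abc}\,\beta_c\,s_L^c,\qquad M_2^{ab}=i\varepsilon_{abc}\,\kappa_c\,s_L^c ,\tag{15}
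$$

with $\beta_c$ and $\kappa_c$ real.

The first order of eq. (14) follows from eq. (13). At second order, eq. (10) removes all terms involving both ends. The left end contributes $-\sum_{a,b}J_aJ_b\,s_0^as_0^bM_1^{ab}$. Since $s_0^as_0^b=\frac i2\varepsilon_{abc}s_0^c$ for $a\ne b$, this equals a constant plus $\sum_c\beta_cJ_aJ_b\,s_0^cs_L^c$. No coupling between $\vec s_L$ and $\vec s_R$ arises.

At third order, by eq. (10), such a coupling can come only from

$$
\sum_{a\ne b}\sum_fJ_aJ_bJ_f\,\alpha_f\Big(s_0^as_0^fs_0^b-\tfrac12\{s_0^as_0^b,s_0^f\}\Big)M_2^{ab}\,s_R^f
$$

and its mirror image. The terms with $f\in\{a,b\}$ cancel between the orders $(a,b)$ and $(b,a)$. For $f=c$ the bracket equals $-\frac i4\varepsilon_{abc}$. Each of the two orders and each of the two ends thus contributes $\frac14\alpha_c\kappa_cJ_xJ_yJ_z\,s_L^cs_R^c$. This proves eq. (4), and Lemma 6 supplies the inequalities. ∎

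Let us compare this with ref. 5. The four doublets of $H^{\rm eff}$ have the energies

$$
\begin{gathered}
\varepsilon_{3/2}=\tfrac12\bar J_z+\tfrac14K_z,\qquad
\varepsilon_{\rm s}=-\tfrac12K_\perp-\tfrac14K_z,\\
\varepsilon_\pm=\tfrac14(K_\perp-\bar J_z)\pm\tfrac14\sqrt{(\bar J_z+K_\perp-K_z)^2+8\bar J_\perp^2}.
\end{gathered}\tag{16}
$$

The first has $M=\pm3/2$ and the others have $M=\pm1/2$. In the doublet $\varepsilon_{\rm s}$ the edge spins form a singlet. Consequently

$$
\varepsilon_{3/2}+\varepsilon_++\varepsilon_--3\varepsilon_{\rm s}=K_z+2K_\perp=O(J'^3).\tag{17}
$$

The left side vanishes for every Hamiltonian of the form (1), so it measures the error of the phenomenological model without any fitting. In the isotropic case with $J'>0$, the excitation energies $\Delta_{\rm s}$ of the second doublet and $\Delta_{\rm t}$ of the quartet obey

$$
\frac{\Delta_{\rm s}}{\Delta_{\rm t}}=\frac23\Big(1-\frac K{\bar J}\Big)=\frac23\big(1-\kappa J'^2\big)+O(J'^3).\tag{18}
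$$

The variational ratio $2/3$ is thus exact as $J'\to0$ and has no linear correction. The variational value $\alpha=4/3$, in contrast, is strictly too large. Both facts agree with the published numerical slopes $\Delta_{\rm s}/J'=1.1\pm0.1$ and $\Delta_{\rm t}/J'=1.7\pm0.1$,$^{5)}$ and with $\alpha\approx1.06$.$^{6)}$

The effective anisotropy $|\bar J_z/\bar J_\perp|$ tends to $\lambda'|\alpha_z|/\alpha_\perp$. For $\lambda=\lambda'=1$ this is smaller than 1 if $d>0$ and larger than 1 if $d<0$. This proves the explanation of the anisotropy proposed in ref. 5.

The order $J'^3$ in eq. (17) is optimal in the following sense. In the isotropic model, multiply the host bonds $(1,2)$ and $(N-1,N)$ by $t>0$. The above proofs still apply, and eq. (18) determines $\kappa(t)$ independently of the subsequence.

This function is the limit of $-i\,{\rm Tr}(S^z_{\rm tot}PS_1^xR_2S_1^yP)$. If energies are measured from the mean of the four lowest levels, these traces are analytic and uniformly bounded in a complex neighborhood of each $t>0$. So $\kappa(t)$ is analytic by Vitali's theorem.

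As $t\to0$, the spin $\vec S_1$ couples to the edge spin of the shortened chain by $t\alpha\,\vec S_1\cdot\vec s_L+O(t^2)$, with $\alpha$ the constant of the uniform chain. To leading order this gives a doublet, on which $\vec S_1$ acts as $4/3$ times the spin, and a quartet at height $3t\alpha/2$. Evaluating $[S_1^x,S_1^y]=iS_1^z$ in the doublet gives

$$
\lim_{t\to0}t^2\kappa(t)=\frac12\Big(\frac43-\frac{16}9\Big)\Big(\frac2{3\alpha}\Big)^2\ne0 .
$$

Hence eq. (1) fails at third order for all $t$ outside a discrete subset of $(0,\infty)$. We have not decided whether $t=1$ belongs to that subset.

Finally we remove the restriction to weak coupling.

*Proof of Theorem 2.* Let $G$ now be the limiting ground space of the full Hamiltonian with $J'\ne0$. The window is connected through the impurity, so there is only one charge. By Lemma 4 and averaging, every operator on a charge sector of $G$ is the compression of a neutral operator. By Lemma 5(a), each sector has dimension at most one.

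(ii) Basis II has two sectors, which time reversal exchanges. Thus $g=2$ and $e_3>0$. For each finite odd $N$, the ordinary Perron-Frobenius theorem likewise gives exactly one ground doublet. The finite-size gaps are positive and have a positive limit, so they are uniformly bounded below.

At fixed $N$ and $J'$, this doublet is the only ground level throughout the easy-plane region, and throughout the easy-axis region, even outside $\mathcal P$. Each region is connected, so $|M|$ is constant on it. In the first region let $d\to\infty$, which gives $|M|=1/2$. In the second let $\lambda=\lambda'\to\infty$. The host then takes a Néel configuration of moment $\pm1$. The impurity is antiparallel to this moment for $J'>0$ and parallel for $J'<0$, which gives the stated values.

(i) Allow for the moment an impurity of any spin $s$. In basis I, the sector of smallest nonnegative $M$ has dimension one, so $G$ is a single multiplet. By the Lieb-Mattis theorem its spin is $|s-1|$ for $J'>0$ and $s+1$ for $J'<0$, as for each finite odd $N$. Since $e_{g+1}>0$, the gap is uniform in odd $N$.

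Return to $s=1/2$. The limiting gap is positive and Lipschitz continuous on each of the half-lines $J'>0$ and $J'<0$. By eq. (16), it behaves as $\alpha J'$ for $J'\downarrow0$ and as $\alpha|J'|/2$ for $J'\uparrow0$. It remains to treat $|J'|\to\infty$, for which we use the reduction of ref. 6.

The cluster of sites $N,0,1$ has a ground multiplet of spin $3/2$ for $J'>0$ and $5/2$ for $J'<0$, with gap $|J'|/2$. On this multiplet $\vec S_1$ and $\vec S_N$ each act as $3/5$ or $2/5$ of the cluster spin, respectively. Let $\Pi$ project onto it, and let $Y$ be the sum of the two bonds attaching the cluster, so that $\|Y\|\le4$. For every $\epsilon>0$,

$$
\Pi Y(1-\Pi)+(1-\Pi)Y\Pi\ \ge\ -\epsilon\,\Pi-\frac{16}\epsilon(1-\Pi).
$$

For large $|J'|$ the cluster gap dominates the last term. By the min-max principle, any fixed number of the lowest levels of $H$ then lie within $\epsilon$ of those of $\Pi H\Pi$ on the range of $\Pi$, uniformly in $N$.

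Up to a constant, the latter operator describes a spin-3/2 impurity with coupling $3/5$, or a spin-5/2 impurity with coupling $2/5$. We have just shown that these have gapped ground multiplets of spin $1/2$ and $3/2$. The gap therefore has positive limits as $J'\to\pm\infty$, and the bound $c\min(|J'|,1)$ follows. ∎

To sum up, we have obtained the following results under (A) and (B), and hence unconditionally for the Heisenberg chain. 1) At weak coupling the eight lowest levels are exactly those of eq. (3). 2) The phenomenological Hamiltonian (1) is correct through second order, and its leading correction is given by eq. (4). 3) The host anisotropy fixes the direction in which the exchange anisotropy is renormalized. 4) In the isotropic, easy-plane and easy-axis models, all excitations above the ground multiplet are massive at every nonzero coupling. The method does not give numerical values of the constants or a rate of convergence in $N$.
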